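\documentclass[10pt,leqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathsf{T}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\bdm}{\mathsf{BDM}}
\newcommand{\basic}{\mathsf{Basic}}
\newcommand{\tso}{\mathsf{TS}_0}
\newcommand{\pkf}{\mathsf{PKF}}
\newcommand{\kf}{\mathsf{KF}}
\newcommand{\pa}{\mathsf{PA}}
\newcommand{\ea}{\mathsf{EA}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\TI}{\mathsf{TI}}
\newcommand{\IND}{\mathsf{IND}}
\newcommand{\Der}{\mathsf{Der}}
\newcommand{\Comp}{\mathsf{Comp}}
\newcommand{\Sent}{\mathsf{Sent}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Thm}{\mathsf{Th}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ct}{\mathsf{ct}}
\newcommand{\lt}{\mathcal{L}_{\T}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\LRa}{\Leftrightarrow}
\newcommand{\gn}[1]{\ulcorner #1\urcorner}

\theoremstyle{plain}
\newtheorem{dfn}{Definition}
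\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\begin{document}

\title[The exact strength of iterated reflection]{The exact strength of iterated reflection\\ over full disquotational truth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fischer, Nicolai and Horsten showed that two steps of reflection on rules lead from the disquotational theory $\tso$ to the compositional theory $\pkf$, and they gave lower bounds for further iterations. We show that one step suffices, and we determine the strength of all the iterations. Reflecting $\alpha$ times on rules yields the same sequents as reflecting $\omega^\alpha$ times on sequents, and it yields transfinite induction exactly below $\omega^{\omega^\alpha}$. The analysis extends to rules of every finite order, each order adding one exponential. At any fixed order, exactly $\varepsilon_0$ steps are needed to reach the classical theory $\kf$. With all orders together, one step reaches it.
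\end{abstract}

\maketitle

\section{Introduction}

The theory $\tso$ consists of elementary arithmetic and the sequents $A\Ra\T\gn A$ and $\T\gn A\Ra A$ for all sentences $A$. Its logic is Basic De Morgan logic, in which these sequents are consistent. The theory is very weak, but someone who accepts it may go on to accept that it is sound, that the resulting theory is sound, and so on. In this paper we determine how far this process leads.

Horsten and Leigh \cite{HL} studied such a process in classical logic. Fischer, Nicolai and Horsten \cite{FNH} adapted it to $\tso$, with an operation $\rr$ of reflection on sequents and an operation $\R$ of reflection on rules; see also \cite{FHN}. Their main result is that $\R^2(\tso)$ properly contains the theory $\pkf$ of Halbach and Horsten \cite{HH}. They obtain transfinite induction for the language with truth below $\omega^{\omega\cdot n}$ in $\R^n(\tso)$ and below $\omega^{\omega^2}$ in $\R^\omega(\tso)$, and they observe that transfinite iteration eventually gives the induction available in the classical theory $\kf$ \cite{Fef91}. They leave open what the exact strength of these theories is, whether $\R$ is stronger than $\rr$, and whether finitely many steps of some higher-order reflection can reach the truth theorems of $\kf$.

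The gap between $\pkf$ and $\kf$ has also been closed by other means: Nicolai \cite{Nic} adds transfinite induction, Field \cite{Field} a predicate of classicality, and Fischer, Nicolai and Dopico \cite{FND} a conditional. Castaldo and Stern \cite{CS} shift the comparison from provably true sentences to provably truth-preserving inferences. We know of no later improvement of the bounds in \cite{FNH}.

We answer all three questions. Throughout, reflection on rules means reflection on \emph{derivable} rules. This covers the applications made in \cite{FNH}, whereas reflection on all provably admissible rules is inconsistent (Observation \ref{adm}). Ordinals are taken from a standard notation system for $\Gamma_0$. For every $\alpha\geq1$ we prove the following.
\begin{enumerate}
\item $\R(\tso)$ already contains $\pkf$ (Proposition \ref{one}).
\item $\R^\alpha(\tso)$ and $\rr^{\omega^\alpha}(\tso)$ derive the same sequents (Proposition \ref{red}).
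\item $\R^\alpha(\tso)$ is closed under transfinite induction up to $\theta$ if and only if $\theta<\omega^{\omega^\alpha}$. It proves the same sentences as $\pkf$ extended by that amount of induction (Proposition \ref{exact}).
\item The sequents of $\R^{\varepsilon_0}(\tso)$ are exactly those that $\kf$ proves to preserve truth. A single step of reflection on rules of all finite orders gives the same sequents (Proposition \ref{kf}).
\end{enumerate}
In particular, the bound obtained in \cite{FNH} after $\omega$ steps is reached after two. We prove (2) and (3) in a form that covers reflection of every order.

Several ideas are borrowed. Rules of higher order are due to Schroeder-Heister \cite{SH}. Defining a compositional predicate from disquotation by diagonalization is an idea of Halbach \cite{Hal09}. Result (2) and its proof are modelled on Schmerl's formula \cite{Sch} and Beklemishev's reduction property \cite{Bek} for classical arithmetic. The upper bounds use asymmetric interpretation, as in \cite{Can,HH}, and (4) uses a forcing translation of the kind surveyed in \cite{Avi}.

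\section{Disquotation and compositionality}

This section fixes the logic, the theories of truth, and the measures of strength.

\subsection{The logic}
The calculus $\bdm$ derives sequents $\Gamma\Ra\Delta$ between finite sets of formulas. It has the initial sequents $A\Ra A$, weakening, cut, and the classical rules for $\wedge,\vee,\forall,\exists$. Its rules for negation are
\[
\frac{\neg\Gamma\Ra\Delta}{\neg\Delta\Ra\Gamma}\qquad\qquad
\frac{\Gamma\Ra\neg\Delta}{\Delta\Ra\neg\Gamma}.
\]
We write $A\LRa B$ for the pair $A\Ra B$, $B\Ra A$. Contraposition, double negation, the De Morgan laws and replacement of equivalents are all available. If $\Ra B,\neg B$ is derivable for certain formulas $B$, then everything built from them obeys classical logic \cite[\S2.1]{FNH}.

\subsection{The theories $\tso$ and $\pkf$}
The arithmetical language $\mathcal L$ has finitely many symbols for elementary functions, including those used below, and $\lt=\mathcal L\cup\{\T\}$. The theory $\basic$ extends $\bdm$ by the identity sequents $\Ra t=t$ and $s=t,A(s)\Ra A(t)$, the basic axioms of $\ea$, and the rule
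\[
\tag{$\IND$}\frac{\Gamma,A(x)\Ra A(x+1),\Delta}{\Gamma,A(0)\Ra A(t),\Delta}
\]
for arithmetical $\Delta_0$-formulas $A$, with eigenvariable $x$. Arithmetical formulas behave classically in $\basic$. The theory $\tso$ adds $\T\gn A\LRa A$ for all sentences $A$ of $\lt$.

A \emph{numerical instance} of an expression $e$ results from replacing all its free variables by numerals. We write $[e]$ for the term, in those variables, that computes the code of the instance. \emph{Uniform disquotation} is the schema $\T[A]\LRa A$ for all formulas $A$.

\begin{dfn}
For a formula $X(x)$, the finite set $\Comp(X)$ consists of the following sequents. In each line, the condition on the right is added to both antecedents.
\begin{align*}
X(s\mathbin{\dot=}t)&\LRa\val(s)=\val(t)&&\ct(s),\ct(t)\\
X(\dot\T t)&\LRa\T\val(t)&&\ct(t)\\
X(\dot\neg x)&\LRa\neg X(x)&&\Sent(x)\\
X(x\mathbin{\dot\wedge}y)&\LRa X(x)\wedge X(y)&&\Sent(x),\Sent(y)\\
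X(\dot\forall vx)&\LRa\forall y\,X(x(y/v))&&\Sent(\dot\forall vx)
\end{align*}
There are corresponding lines for $\vee$ and $\exists$. The theory $\pkf$ is $\basic+\Comp(\T)$ with $\IND$ for all formulas of $\lt$.
\end{dfn}

Here $\ct$ and $\Sent$ define the closed terms and the $\lt$-sentences, dots mark operations on codes, and $x(y/v)$ substitutes the numeral of $y$ for $v$. The second line is stated for all closed terms, as in \cite{HH}; it includes the version for numerals displayed in \cite{FNH}. The evaluation function $\val$ is given by its graph. To have its basic properties at hand, we fix an arithmetical sentence $I$ axiomatizing $\mathsf I\Sigma_1$.

\begin{lemma}\label{disq}
For every formula $A$ of $\lt$, $\basic+I+\Comp(X)$ derives $X([A])\LRa A$. This fact is provable in $\pa$.
\end{lemma}
\begin{proof}
By induction on $A$. For atoms, use that $I$ proves $\val([t])=t$. In the other cases, cut the arithmetical condition from the relevant line of $\Comp(X)$ and replace equivalents. The construction of the derivations is primitive recursive.
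\end{proof}

\begin{lemma}\label{fix}
For every formula $\Phi(X,\vec x)$ with an extra predicate letter $X$ there is an $\lt$-formula $D$ such that $\basic$ with uniform disquotation derives $D(\vec x)\LRa\Phi(D,\vec x)$.
\end{lemma}
\begin{proof}
Diagonalization gives a term $f(\vec u)$ such that, if $D$ results from $\Phi$ by writing $\T f(\vec u)$ for $X(\vec u)$, then $\basic$ proves $f(\vec u)=[D(\vec u)]$. Now replace $\T f(\vec u)$ by its equivalent $D(\vec u)$.
\end{proof}

\subsection{Two measures of strength}
Fix a standard elementary notation system for $\Gamma_0$ whose basic order and addition laws are provable in $\ea$. We identify ordinals with their notations, and ordinal variables are tacitly restricted to notations. Write $A^*(\eta)$ for $\forall\zeta<\eta\,A(\zeta)$. The first measure of a theory is its closure under the rules
\[
\tag{$\TI(\theta)$}\frac{\Gamma,A^*(\eta)\Ra A(\eta),\Delta}{\Gamma\Ra A^*(\theta),\Delta}
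\]
for all $A$ in $\lt$, with eigenvariable $\eta$. We write $\TI(<\delta)$ for all these rules with $\theta<\delta$.

The second measure uses the stages of Kripke's least fixed point \cite{Kri}. Define sets $K_\xi$ of sentences by
\begin{align*}
K_\xi(s=t)&\leftrightarrow\val(s)=\val(t), &K_\xi(\neg s=t)&\leftrightarrow\val(s)\neq\val(t),\\
K_\xi(\T t)&\leftrightarrow\exists\eta<\xi\,K_\eta(\val(t)), &K_\xi(\neg\T t)&\leftrightarrow\exists\eta<\xi\,K_\eta(\dot\neg\val(t)),\\
K_\xi(A\wedge B)&\leftrightarrow K_\xi(A)\wedge K_\xi(B), &K_\xi(\neg(A\wedge B))&\leftrightarrow K_\xi(\neg A)\vee K_\xi(\neg B),\\
K_\xi(\forall vA)&\leftrightarrow\forall n\,K_\xi(A(\bar n)), &K_\xi(\neg\forall vA)&\leftrightarrow\exists n\,K_\xi(\neg A(\bar n)),
\end{align*}
together with $K_\xi(\neg\neg A)\leftrightarrow K_\xi(A)$ and the dual clauses for $\vee,\exists$. (The operation $\dot\neg$ sends nonsentences to nonsentences.) The \emph{rank} of $A$ is the least $\xi$ with $A\in K_\xi$. A \emph{theorem} of $U$ is a sentence $A$ with $U\vdash{\Ra A}$; over $\tso$ this is equivalent to $U\vdash{\Ra\T\gn A}$. If all theorems of $U$ have a rank, $|U|$ is the least ordinal above these ranks.

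We also need a formal version. The classical theory $\ST_\delta$ extends $\pa$ by a binary predicate $K$, the displayed clauses for $\xi<\delta$, and the axiom $K_\xi(x)\to\xi<\delta\wedge\Sent(x)$. It has induction, and transfinite induction up to $\delta$, for all formulas of $\mathcal L\cup\{K\}$.

\section{Iterating reflection over $\tso$}

We define the hierarchies in \S\ref{s:rules} and derive $\pkf$ in \S\ref{s:comp}. In \S\ref{s:red} we reduce every hierarchy to the one for sequents, which is then analysed in \S\ref{s:ti}. The comparison with $\kf$ follows in \S\ref{s:kf}.

\subsection{Reflection on rules of finite order}\label{s:rules}

In \cite{FNH}, the rule $\R_U$ infers a sequent $S$ from a sequent $H$ and a formal statement $\mathsf{Pr}^2_U([H],[S])$. The predicate $\mathsf{Pr}^2_U$ is described there in terms of provable admissibility. This description must be narrowed.

\begin{observation}\label{adm}
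If $\R_{\tso}$ applies to every rule that $\basic$ proves to be admissible in $\tso$, then $\R(\tso)$ is inconsistent.
\end{observation}
\begin{proof}
By the formalized second incompleteness theorem, $\basic$ proves that the rule from $\Ra\mathsf{Con}(\tso)$ to $\Ra0=1$ is admissible in $\tso$. Reflection on sequents proves its premise.
\end{proof}

We therefore read $\mathsf{Pr}^2_U$ as derivability of $S$ from the hypothesis $H$ in $U$. This reading extends to hypotheses that are themselves rules.

\begin{dfn}
A \emph{rule} is an expression $\Lambda\vec x\,(\rho_1,\dots,\rho_n/S)$, where $n\geq0$, the $\rho_i$ are rules, $S$ is a sequent, and $\Lambda$ binds the possibly empty list $\vec x$. Its \emph{order} is $0$ if $n=0$, and otherwise one more than the greatest order of a $\rho_i$. Derivability from a set $\Sigma$ of rules is generated by two clauses.
\begin{enumerate}
\item If $\Lambda\vec x\,(\rho_1,\dots,\rho_n/S)\in\Sigma$ and $\Sigma\vdash\rho_i(\vec t\,)$ for all $i$, then $\Sigma\vdash S(\vec t\,)$.
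\item If $\Sigma,\rho_1,\dots,\rho_n\vdash S$ with $\vec x$ not free in $\Sigma$, then $\Sigma\vdash\Lambda\vec x\,(\rho_1,\dots,\rho_n/S)$.
\end{enumerate}
\end{dfn}

Bound variables may be renamed. These derivations are the long normal derivations of minimal logic in $\to$ and $\forall$, with sequents as atoms. By normalization \cite{TS}, which is provable in $\pa$, the relation $\vdash$ is reflexive, transitive and closed under substitution. We regard an ordinary sequent system as a set of closed rules of order at most $1$, with eigenvariables bound in the premises. Over $\basic$, provably equal terms can be interchanged in any rule, by induction on the rule.

Let $\rho=\Lambda\vec y\,(\vec\rho/\Gamma\Ra\Delta)$, let $\Sigma$ be finite and let $P$ be arithmetical, with $\vec y$ not free in $\Sigma$ or $P$. We put
\[
(\Sigma/\rho):=\Lambda\vec y\,(\Sigma,\vec\rho/\Gamma\Ra\Delta),\qquad
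P\rhd\rho:=\Lambda\vec y\,(\vec\rho/P,\Gamma\Ra\Delta).
\]
Note that $P\rhd\rho$ has the same order as $\rho$.

\begin{dfn}
For $k\in\mathbb N\cup\{\infty\}$, the system $\R_k^\alpha$ consists of $\tso$ and the rules
\[
\Lambda\vec x\,\big({\Ra\Der_k^\beta([\rho])}\;/\;\rho\big)
\]
for all $\beta<\alpha$ and all rules $\rho$ of order at most $k$, with free variables $\vec x$. Here $\Der_k^\beta$ is the canonical $\Sigma_1$-formula for derivability in $\R_k^\beta$.
\end{dfn}

As usual, diagonalization gives a single formula $\Der$ with arguments $k,\beta$ and an elementary proof predicate. We write $\rr^\alpha$ for $\R_0^\alpha$ and $\R^\alpha$ for $\R_1^\alpha$. These are the systems $\rr^\alpha(\tso)$ and $\R^\alpha(\tso)$ of the introduction.\footnote{Our bound variables correspond to the variables that are not replaced by numerals in \cite{FNH}, such as the induction variable in their derivation of $\IND$. Allowing several premises makes no difference at order $1$: two hypotheses $A_0\Ra B_0$ and $A_1\Ra B_1$ amount to the single hypothesis $(z=0\wedge A_0)\vee(z\neq0\wedge A_1)\Ra(z=0\wedge B_0)\vee(z\neq0\wedge B_1)$ for a new variable $z$.} In the next lemma, (a) and (c) adapt arguments from \cite{KL,FNH}, and (b) adapts one from \cite{Fef62}.

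\begin{lemma}\label{basic}
Let $\alpha\geq1$. The following hold, provably in $\pa$.
\begin{enumerate}
\item[(a)] $\R_k^\alpha$ contains $\pa$ and uniform disquotation.
\item[(b)] $\R_k^\alpha\vdash\Der_k^\beta([\rho])\rhd\rho$ whenever $\beta<\alpha$ and $\rho$ has order at most $k$.
\item[(c)] If $k\geq1$, then $\R_k^\alpha$ derives $\IND$ for all formulas. Moreover, $\R_\infty^\alpha$ derives $\big(\rho(0),\Lambda x(\rho(x)/\rho(x+1))\,/\,\rho(y)\big)$ for every rule $\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Provably in $\ea$, $\tso$ derives every numerical instance of $\T[A]\LRa A$. The same holds for $A(0),\forall x(\neg A(x)\vee A(x+1))\Ra A(y)$ with $A$ arithmetical. Apply reflection.

(b) Let $P(p,\vec x)$ say that $p$ is a derivation of $[\rho]$ in $\R_k^\beta$. Provably in $\pa$, every numerical instance of $P\rhd\rho$ is derivable in $\R_k^\beta$: if $P$ holds, weaken the given derivation, and otherwise $\basic$ refutes $P$. Reflect, and quantify $p$ existentially in the antecedent.

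(c) The instance for the numeral $\bar n$ is derived by $n$ uses of the step hypothesis. This is provable in $\pa$, so reflection applies.
\end{proof}

By L\"ob's theorem, when proving a statement in $\pa$ we may assume that it is provable in $\pa$. We call this assumption the \emph{reflexive hypothesis}, after the reflexive induction of \cite{Sch}. By Lemma \ref{basic}(a), it makes the statement available inside each $\R_k^\alpha$ with $\alpha\geq1$.

\subsection{Compositionality in one step}\label{s:comp}

The second step of reflection is used in \cite{FNH} for the quantifier laws, whose instances depend on infinitely many instances of uniform disquotation. A defined predicate lets us replace these by finitely many hypotheses.

\begin{proposition}\label{one}
$\pkf\subseteq\R(\tso)$. More generally, $\pkf\subseteq\R_k^\alpha$ for all $k,\alpha\geq1$.
\end{proposition}
\begin{proof}
Let $\Phi(X,x)$ be the disjunction with one case for each line of $\Comp(X)$. A case says that $x$ has the form shown on the left, that the condition holds, and that the right side holds. For example, the cases for $\T$ and $\neg$ are
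\[
\exists t\,(\ct(t)\wedge x=\dot\T t\wedge\T\val(t)),\qquad
\exists y\,(\Sent(y)\wedge x=\dot\neg y\wedge\neg X(y)).
\]
By Lemmas \ref{fix} and \ref{basic}(a), $\R_k^\alpha$ derives $D(x)\LRa\Phi(D,x)$ for some $D$. Since $\pa$ proves unique readability, $\R_k^\alpha$ derives the finite set $H$ consisting of $\Ra I$ and the closures of the sequents in $\Comp(D)$.

For each sentence $A$, $\tso$ derives $\T\gn A\LRa A$, and $\basic+H$ derives $A\LRa D(\gn A)$ by Lemma \ref{disq}. If $n$ is not the code of a sentence, $\basic$ refutes $\Sent(\bar n)$. Hence, provably in $\pa$, all numerical instances of
\[
\big(H\,/\,\Sent(x),\T x\Ra D(x)\big)\qquad\text{and}\qquad\big(H\,/\,\Sent(x),D(x)\Ra\T x\big)
\]
are derivable in $\tso$. These rules have order $1$, so $\R_k^\alpha$ derives them by reflection. As it derives $H$, it proves that $\T$ and $D$ are equivalent on sentences. Thus $\Comp(D)$ yields $\Comp(\T)$. Full induction is given by Lemma \ref{basic}(c).
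\end{proof}

\subsection{Trading order for iterations}\label{s:red}

We show that $\alpha$ steps of reflection at order $k+1$ amount to $\omega^\alpha$ steps at order $k$. In this subsection $k$ is finite, and all formalizations are uniform in $k$.

\begin{lemma}\label{down}
$\pa$ proves: if $\gamma\geq1$, $\rho$ has order at most $k$, and $\R_{k+1}^\alpha\cup\R_k^\gamma\vdash\rho$, then $\R_k^\delta\vdash\rho$ for some $\delta<\gamma+\omega^\alpha$.
\end{lemma}
\begin{proof}
Argue in $\pa$ under the reflexive hypothesis. Let $W$ be the union of the $\R_k^\delta$ with $\delta<\gamma+\omega^\alpha$. We show by induction on derivations that
\[
\R_{k+1}^\alpha\cup\R_k^\gamma\cup\Sigma\vdash S\quad\text{implies}\quad W\cup\Sigma\vdash S,
\]
where $\Sigma$ is a finite set of rules of order less than $k$ (so $\Sigma=\emptyset$ if $k=0$). The last rule applied has order at most $k+1$. The derivations of its premises therefore add only assumptions of order less than $k$, and the induction hypothesis applies to them. This settles the case where the last rule lies in $\R_k^\gamma\cup\Sigma$.

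Otherwise the last rule is reflection over $\R_{k+1}^\beta$, for some $\beta<\alpha$, on a rule $\pi(\vec x)=\Lambda\vec y\,(\pi_1,\dots,\pi_m/S_0)$, and $S=S_0(\vec t,\vec u)$. By the induction hypothesis there is $\delta$ with $\gamma\leq\delta<\gamma+\omega^\alpha$ such that
\begin{align}
\R_k^\delta\cup\Sigma&\vdash{\Ra\Der_{k+1}^\beta([\pi](\vec t\,))},\label{d1}\\
\R_k^\delta\cup\Sigma&\vdash\pi_i(\vec t,\vec u)\qquad(1\leq i\leq m).\label{d2}
\end{align}
Let $\vec z$ list the free variables of $\Sigma,\vec t,\vec u$, and let $\sigma:=(\Sigma/S)$. This rule has order at most $k$. We claim that
\begin{equation}\label{d3}
\pa\vdash\forall\vec z\,\big(\Der_{k+1}^\beta([\pi](\vec t\,))\to\Der_k^{\delta+\omega^\beta}([\sigma])\big).
\end{equation}
By $\Sigma_1$-completeness, $\pa$ proves \eqref{d2}. It can then reason as follows. Given values for $\vec z$, substitute their numerals in \eqref{d2}. The terms $\vec t$ become closed, hence provably equal to numerals. If $\R_{k+1}^\beta$ derives the corresponding instance of $\pi$, then $\R_{k+1}^\beta\cup\R_k^\delta$ derives the instance of $\sigma$. By the reflexive hypothesis, so does $\R_k^{\delta+\omega^\beta}$. This proves \eqref{d3}.

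Since $W$ contains $\pa$, \eqref{d1} and \eqref{d3} give $W\cup\Sigma\vdash{\Ra\Der_k^{\delta+\omega^\beta}([\sigma])}$. Also $\delta+\omega^\beta+1<\gamma+\omega^\alpha$. So reflection in $W$ yields $\sigma$, and $W\cup\Sigma\vdash S$.
\end{proof}

For the converse, we express all reflection of order $k$ by a single rule of order $k$. Write $a*l$ for the list obtained by prefixing $a$ to $l$. Write $(l)_i$ for the $i$-th entry of $l$, with default value $\gn{\Ra0=0}$. Let $c$ code a closed rule. Instantiating its outermost bound variables by the numerals of $(s)_0,(s)_1,\dots$ gives a rule $(\rho_1,\dots,\rho_n/\Gamma\Ra\Delta)$. Let $\mathsf{an}(c,s)$, $\mathsf{su}(c,s)$ and $\mathsf{pr}(c,s)$ be the codes of $\bigwedge\Gamma$, of $\bigvee\Delta$ and of the list of the $\rho_i$. The empty conjunction is $0=0$ and the empty disjunction is $0=1$. Define
\begin{align*}
\Tr_0(c)&:=\Lambda s\,\big(\T\mathsf{an}(c,s)\Ra\T\mathsf{su}(c,s)\big),\\
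\Tr_{j+1}(c)&:=\Lambda s\,\big(\Lambda i\,\Tr_j((\mathsf{pr}(c,s))_i)\;/\;\T\mathsf{an}(c,s)\Ra\T\mathsf{su}(c,s)\big),\\
E_j&:=\Lambda a,l,i\,\big(\Tr_j(a),\ \Lambda i'\,\Tr_j((l)_{i'})\;/\;\Tr_j((a*l)_i)\big).
\end{align*}
Then $\Tr_j$ has order $j$ and $E_j$ has order $j+1$. Let $C_k$ consist of $\Ra I$, the closures of $\Comp(\T)$, and the $E_j$ for $j<k$. It is a finite set of closed rules of order at most $k$.

\begin{lemma}\label{tr}
The following hold, provably in $\pa$.
\begin{enumerate}
\item[(a)] If $\alpha\geq1$, then $\R_{k+1}^\alpha$ derives $C_k$.
\item[(b)] If $\rho$ has order at most $j$, where $j\leq k$, then $\rho$ and $\Tr_j([\rho])$ are interderivable over $\basic+C_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Proposition \ref{one}, only the $E_j$ remain. If $a,l,i$ are numerals, $(a*l)_i$ is provably equal to $a$ or to $(l)_{i-1}$. So that instance of $E_j$ is derivable in $\basic$, and reflection applies.

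(b) Use induction on $j$. Let $\rho=\Lambda\vec x\,(\rho_1,\dots,\rho_n/S)$. Since we have terms for forming lists and for their entries, it suffices to compare the two rules when $\vec x$ are the first entries of $s$. Their conclusions are interderivable by Lemma \ref{disq}, which settles $j=0$.

For $j>0$, the list $\mathsf{pr}([\rho],s)$ is provably equal to the list of the $[\rho_m]$. The premise of $\Tr_j([\rho])$ yields each $\Tr_{j-1}([\rho_m])$ by instantiation. Conversely, it follows from them by $n$ applications of $E_{j-1}$. These start from the empty list, for which we need only $\Tr_{j-1}(\gn{\Ra0=0})$. By the induction hypothesis this last rule is derivable, and $\Tr_{j-1}([\rho_m])$ is interderivable with $\rho_m$.
\end{proof}

Let $\Thm(\xi,c)$ say that $c$ codes a closed rule of order at most $k$ that is derivable in $\R_k^\eta$ for some $\eta<\xi$. Put
\[
G(\xi):=\Lambda c\,\big(\Thm(\xi,c)\rhd\Tr_k(c)\big).
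\]
This rule has order $k$, and, provably in $\pa$,
\begin{equation}\label{G}
\tso+C_k+G(\delta)\ \text{ derives every rule of }\ \R_k^\delta.
\end{equation}
Indeed, for $\beta<\delta$ the premise $\Ra\Der_k^\beta([\rho])$ gives $\Ra\Thm(\delta,[\rho])$. Then $G(\delta)$ gives $\Tr_k([\rho])$, and Lemma \ref{tr}(b) gives $\rho$.

\begin{lemma}\label{up}
$\pa$ proves: if $\delta<\gamma+\omega^\alpha$, then $\R_{k+1}^\alpha+C_k+G(\gamma)\vdash G(\delta)$.
\end{lemma}
\begin{proof}
Argue in $\pa$ under the reflexive hypothesis. If $\delta\leq\gamma$, use that $\Thm(\delta,c)$ implies $\Thm(\gamma,c)$. Otherwise $\delta\leq\gamma+\omega^\beta\cdot n$ for some $\beta<\alpha$ and some $n$. It therefore suffices to derive $G(\mu+\omega^\beta)$ from $G(\mu)$ in $\R_{k+1}^\alpha+C_k$, for each $\mu$. Consider the rule
\[
\pi(c):=\big(C_k,G(\mu)\,/\,\Tr_k(c)\big),
\]
which has order $k+1$. We claim that
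\[
\pa\vdash\forall c\,\big(\Thm(\mu+\omega^\beta,c)\to\Der_{k+1}^\beta([\pi(c)])\big).
\]
Inside $\pa$, let the rule coded by $c$ be derivable in $\R_k^\eta$, where $\eta<\mu+\omega^\beta$. By the reflexive hypothesis, $\R_{k+1}^\beta+C_k+G(\mu)$ derives $G(\eta)$. It then derives the rule coded by $c$, by \eqref{G}, and $\Tr_k(\bar c)$, by Lemma \ref{tr}(b). This proves the claim.

By Lemma \ref{basic}(a) and (b), $\R_{k+1}^\alpha$ derives $\Thm(\mu+\omega^\beta,c)\rhd\pi(c)$. Applied to $C_k$ and $G(\mu)$, this gives $G(\mu+\omega^\beta)$.
\end{proof}

Define
\begin{align*}
o(0,\alpha)&=\alpha, & o(k+1,\alpha)&=\omega^{o(k,\alpha)},\\
o(\infty,0)&=0, & o(\infty,1+\alpha)&=\varepsilon_\alpha.
\end{align*}

\begin{proposition}\label{red}
Let $\alpha\geq1$.
\begin{enumerate}
\item[(a)] $\R_{k+1}^\alpha$ derives every rule of $\R_k^{\omega^\alpha}$, and the two systems derive the same rules of order at most $k$.
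\item[(b)] $\R_\infty^\alpha$ and $\R_k^{o(\infty,\alpha)}$ derive the same rules of order at most $k$.
\end{enumerate}
Consequently, for every $j\leq\infty$, $\R_j^\alpha$ and $\rr^{o(j,\alpha)}$ derive the same sequents.
\end{proposition}
\begin{proof}
(a) The rule $G(0)$ is derivable because $\Thm(0,c)$ is refutable. By Lemmas \ref{tr}(a) and \ref{up}, $\R_{k+1}^\alpha$ derives $G(\delta)$ for all $\delta<\omega^\alpha$. Since $\omega^\alpha$ is a limit, \eqref{G} gives the first assertion. The remaining direction is Lemma \ref{down} with $\gamma=1$. This proof can be carried out in $\pa$.

(b) The assertion also holds, trivially, for $\alpha=0$. We prove it for all $\alpha$ and $k$ in $\pa$, under the reflexive hypothesis. Write $e(\beta)$ for $o(\infty,\beta)$, and for $\alpha\geq1$ let
\[
V:=\bigcup\{\R_j^{e(\beta)+1}: j\in\mathbb N,\ \beta<\alpha\}.
\]
Both $V$ and $\R_\infty^\alpha$ contain $\pa$. So both prove that $\Der_\infty^\beta$ and $\Der_j^{e(\beta)}$ agree on rules of order at most $j$. Hence each derives the reflection rules of the other.

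By (a), the systems making up $V$ increase in deductive strength with $j$ and $\beta$. So a rule of order at most $k$ is derivable in $V$ just in case it is derivable in some $\R_{k+m}^{e(\beta)+1}$. By $m$ applications of (a), that system can be replaced by $\R_k^{o(m,e(\beta)+1)}$. The ordinals $o(m,e(\beta)+1)$, for $m\in\mathbb N$ and $\beta<\alpha$, are cofinal in $e(\alpha)$.
\end{proof}

\subsection{The exact amount of transfinite induction}\label{s:ti}

It remains to analyse the systems $\rr^\alpha$. We begin with the lower bound.

\begin{lemma}\label{jump}
Suppose $\pa$ proves that $\rr^\gamma$ derives all numerical instances of $\Gamma,A^*(\eta)\Ra A(\eta),\Delta$, where $\eta$ is not free in $\Gamma,\Delta$. Then $\pa$ proves that, for all $\alpha$ and all $\theta<\omega^{1+\alpha}$, $\rr^{\gamma+\alpha}$ derives all numerical instances of
\[
\tag{$J_\theta$}\Gamma,A^*(\eta)\Ra A^*(\eta+\theta),\Delta.
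\]
\end{lemma}
\begin{proof}
Argue in $\pa$ under the reflexive hypothesis. Fix $\alpha$, and call $\theta$ good if $\rr^{\gamma+\alpha}$ derives all numerical instances of $J_\theta$. By assumption, $1$ is good. The good ordinals are closed downwards and, by cut, under addition. So it suffices to show that $\omega^{1+\beta}$ is good for each $\beta<\alpha$.

By the reflexive hypothesis, $\rr^{\gamma+\alpha}$ proves that $\theta<\omega^{1+\beta}$ implies $\Der_0^{\gamma+\beta}([J_\theta])$, where $\theta$ is now a variable. By Lemma \ref{basic}(b) it derives
\[
\theta<\omega^{1+\beta},\Gamma,A^*(\eta)\Ra A^*(\eta+\theta),\Delta.
\]
It also proves that every $\zeta<\eta+\omega^{1+\beta}$ lies below $\eta+\theta$ for some $\theta<\omega^{1+\beta}$. The quantifier rules now give $J_{\omega^{1+\beta}}$.
\end{proof}

For the upper bound we count how many stages of Kripke's construction can separate the two sides of a derivable sequent.

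\begin{lemma}\label{asym}
Let $\delta=\omega^{1+\alpha}$. If $A$ is a theorem of $\rr^\alpha$, then $\ST_\delta\vdash\exists\theta<\delta\,K_\theta(\gn A)$. In particular, $A$ has rank less than $\delta$.
\end{lemma}
\begin{proof}
Work in $\ST_\delta$. Induction on the number of logical symbols shows three things. The $K_\xi$ increase with $\xi$. They are invariant under exchange of closed terms with the same value. Finally, for an arithmetical sentence $B$, exactly one of $B,\neg B$ lies in $K_\xi$, and which one does not depend on $\xi$. Also, for each fixed arithmetical formula $B$, the clauses give $K_\xi([B])\leftrightarrow B$.

For $\theta<\delta$, call a sequent \emph{$\theta$-sound} if, for all its closed instances $\Gamma\Ra\Delta$ and all $\xi<\delta$,
\[
\Gamma\subseteq K_\xi\ \to\ \Delta\cap K_{\xi+\theta}\neq\emptyset,
\qquad
\neg\Delta\subseteq K_\xi\ \to\ \neg\Gamma\cap K_{\xi+\theta}\neq\emptyset.
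\]
Here $\xi+\theta<\delta$, and the property persists when $\theta$ increases. We show by transfinite induction on $\beta\leq\alpha$, with a side induction on derivations, that each sequent of $\rr^\beta$ is $\theta$-sound for some $\theta<\omega^{1+\beta}$.

The initial sequents of $\basic$ are $0$-sound, and the truth sequents are $1$-sound. Weakening and the rules for $\wedge,\vee,\forall,\exists$ preserve $\theta$-soundness, by the clauses for $K$. The negation rules exchange the two conditions, up to double negations.

Consider a cut on $B$ with $\theta$-sound premises, and let $\Gamma\subseteq K_\xi$. Either $\Delta$ meets $K_{\xi+\theta}$, or $\Gamma\cup\{B\}\subseteq K_{\xi+\theta}$ and so $\Delta$ meets $K_{\xi+\theta+\theta}$. The second condition is dual. Thus the conclusion is $(\theta+\theta)$-sound, and $\theta+\theta<\omega^{1+\beta}$.

Consider $\IND$ for an arithmetical formula $B$, with a $\theta$-sound premise. Suppose $\Gamma\subseteq K_\xi$ and $\Delta$ misses $K_{\xi+\theta}$. Since the status of $B(\bar n)$ is the same at all stages, $K_\xi(B(\bar n))$ implies $K_\xi(B(\overline{n+1}))$ for every $n$. Induction on $n$ gives the first condition, and the second is dual. So $\theta$ does not increase.

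Finally, consider reflection over $\rr^{\beta'}$ with $\beta'<\beta$. Each closed instance of its premise lies in some $K_\xi$. Being an instance of the fixed arithmetical formula $\Der$, it is true. Hence each closed instance of the conclusion is derivable in $\rr^{\beta'}$, up to exchange of terms with the same value. By the main induction hypothesis the conclusion is $\omega^{1+\beta'}$-sound, and $\omega^{1+\beta'}<\omega^{1+\beta}$.

The lemma follows on applying this to the given derivation of $\Ra A$, with $\xi=0$.
\end{proof}

\begin{lemma}\label{interp}
$\pkf+\TI(\delta)$ interprets $\ST_\delta$ by a formula $K(\xi,x)$, leaving arithmetic unchanged, and it derives $K(\xi,x)\Ra\T x$.
\end{lemma}
\begin{proof}
Let $\Phi(X,\xi,x)$ say that $\xi<\delta$, that $x$ is a sentence, and that the right side of the clause for $K_\xi(x)$ holds with $X$ in place of $K$. Lemmas \ref{disq} and \ref{fix} give a formula $K$ with $K(\xi,x)\LRa\Phi(K,\xi,x)$.

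We use the following double induction twice. Given $Q(\xi,x)$, let $Q_n(\xi)$ say that $Q(\xi,x)$ holds for all sentences $x$ with fewer than $n$ logical symbols. Suppose we can derive
\begin{equation}\label{step}
\forall\eta<\xi\,\forall m\,Q_m(\eta),\ Q_n(\xi)\Ra Q_{n+1}(\xi).
\end{equation}
Then $\IND$ on $n$, followed by $\TI(\delta)$, gives $Q(\xi,x)$ for all $\xi<\delta$ and all sentences $x$. For other arguments, $K(\xi,x)$ is refutable.

First let $Q$ be $K\vee\neg K$. The right side of each clause is built from arithmetical formulas and from instances of $K$ at earlier stages or at sentences with fewer logical symbols. In $\bdm$, excluded middle passes from components to compounds; for example, $\forall y(B\vee\neg B)\Ra\forall yB\vee\neg\forall yB$ is derivable. This gives \eqref{step}. Hence all formulas built from $K$ and arithmetic behave classically. For them, the rules $\IND$ and $\TI(\delta)$ yield the corresponding axiom schemata, so $\ST_\delta$ is interpreted.

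Next let $Q$ be $\neg K(\xi,x)\vee\T x$. As $K$ is classical, it can be moved across the sequent arrow. To derive \eqref{step}, unfold $K(\xi,x)$ by its clause. The predicate $K$ occurs there only positively, so the antecedent of \eqref{step} lets us replace it by $\T$. Then $\Comp(\T)$ and the De Morgan laws give $\T x$. For example, if $x$ is $\neg\T t$, we obtain in turn $\T\dot\neg\val(t)$, $\neg\T\val(t)$, $\neg\T(\dot\T t)$ and $\T x$.
\end{proof}

\begin{proposition}\label{exact}
\leavevmode
\begin{enumerate}
\item[(a)] For every $\alpha$, $|\rr^\alpha|=\omega^{1+\alpha}$.
\item[(b)] Let $1\leq k\leq\infty$, $\alpha\geq1$ and $\lambda=o(k,\alpha)$. Then $|\R_k^\alpha|=\omega^\lambda$, and $\R_k^\alpha$ is closed under $\TI(\theta)$ if and only if $\theta<\omega^\lambda$. Moreover, $\R_k^\alpha$ derives every sequent of $\pkf+\TI(<\omega^\lambda)$, and the two systems have the same theorems.
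\end{enumerate}
\end{proposition}
\begin{proof}
(a) The upper bound is Lemma \ref{asym}. For the lower bound, diagonalize to obtain a formula $A(\eta)$ of the form $\T f(\eta)$ such that $\basic$ proves $f(\eta)=[A^*(\eta)]$. The sentence $A^*(\theta)$ lies in $K_\xi$ just in case every $A^*(\zeta)$ with $\zeta<\theta$ has rank less than $\xi$. By induction, its rank is $\theta$. The numerical instances of $A^*(\eta)\Ra A(\eta)$ are truth sequents of $\tso$, up to provable identities. Lemma \ref{jump}, with $\gamma=\eta=0$, shows that $A^*(\theta)$ is a theorem of $\rr^\alpha$ for every $\theta<\omega^{1+\alpha}$.

(b) By Proposition \ref{red}, $\R_k^\alpha$ has the same sequents as $\rr^\lambda$. The ordinal $\lambda$ is infinite and closed under addition. So (a) gives $|\R_k^\alpha|=\omega^\lambda$.

Let $\theta<\omega^\lambda$, and suppose that $\rr^\lambda$ derives a premise of $\TI(\theta)$. Choose $\gamma,\beta<\lambda$ such that $\rr^\gamma$ derives it and $\theta<\omega^{1+\beta}$. By Lemma \ref{jump}, $\pa$ proves that $\rr^{\gamma+\beta}$ derives all numerical instances of $J_\theta$. Since $\gamma+\beta<\lambda$, reflection gives $J_\theta$ in $\rr^\lambda$. Setting $\eta=0$ gives the conclusion of $\TI(\theta)$.

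Now let $\theta\geq\omega^\lambda$. For the formula $A$ of part (a), uniform disquotation gives $A^*(\eta)\Ra A(\eta)$. But $A^*(\theta)$ has rank $\theta$, so it is not a theorem. Thus $\TI(\theta)$ fails, even without side formulas.

Together with Proposition \ref{one}, the closure just proved shows that $\R_k^\alpha$ derives every sequent of $\pkf+\TI(<\omega^\lambda)$. Conversely, a theorem $B$ of $\rr^\lambda$ is a theorem of $\rr^\beta$ for some $\beta<\lambda$. Put $\delta=\omega^{1+\beta}<\omega^\lambda$. By Lemmas \ref{asym} and \ref{interp}, $\pkf+\TI(\delta)$ proves $\T\gn B$, and hence $B$.
\end{proof}

Since $\pkf$ is itself closed under $\TI(<\omega^\omega)$ \cite{HH}, the case $k=1$ gives the following.

\begin{corollary}
$\R(\tso)$ has exactly the theorems of $\pkf$. The least ordinal for which transfinite induction fails is $\omega^{\omega^n}$ for $\R^n(\tso)$, $n\geq1$, and $\omega^{\omega^\omega}$ for $\R^\omega(\tso)$. No finite iteration of $\rr$ over $\tso$ proves all theorems of $\R(\tso)$.
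\end{corollary}

The same lemmas show that the arithmetical theorems of $\R^\alpha(\tso)$ are exactly those of the classical theories of ramified truth $\ST_\delta$, for $\delta<\omega^{\omega^\alpha}$, taken together.

\subsection{Reaching $\kf$}\label{s:kf}

We formulate $\kf$ with predicates $\T$ and $\F$ for truth and falsity. For an $\lt$-formula $A$, let $A^+$ be its negation normal form with $\F t$ written for $\neg\T t$. For a sequent $S=(\Gamma\Ra\Delta)$, let
\[
S^+:=\big(\textstyle\bigwedge\Gamma\big)^+\to\big(\bigvee\Delta\big)^+,\qquad S^\pm:=S^+\wedge(\neg\Delta\Ra\neg\Gamma)^+.
\]
The closures of the $S^\pm$ for $S\in\Comp(\T)$ are the usual compositional axioms for truth and falsity. The theory $\kf$ adds them to classical $\pa$, with induction for all formulas. Like $\tso$ and the $\pkf$ of \cite{FNH}, this formulation does not exclude gaps or gluts, and it does not declare nonsentences false.

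\begin{proposition}\label{kf}
For a sequent $S=(\Gamma\Ra\Delta)$ and any finite $k$, the following are equivalent:
\[
\R_\infty^1\vdash S;\qquad \R_k^{\varepsilon_0}\vdash S;\qquad \kf\vdash\T[\textstyle\bigwedge\Gamma]\to\T[\bigvee\Delta].
\]
\end{proposition}
\begin{proof}
The first two are equivalent by Proposition \ref{red}, as $o(\infty,1)=o(k,\varepsilon_0)=\varepsilon_0$.

Extend the translation $\pm$ to rules by reading $\Lambda$ as $\forall$ and $/$ as $\to$. Let $\kf_0$ be the finite subtheory of $\kf$ given by the basic axioms, $I$ and the compositional axioms. By inspection, $\kf_0$ proves the translation of each rule of $\basic+I+\Comp(\T)$. By Lemma \ref{disq}, it proves the translations of the rules of $\tso$, and also $\T[A]\leftrightarrow A^+$. So the third condition is equivalent to $\kf\vdash S^+$.

Formalizing this translation, $\pa$ proves that $\Der_\infty^0([\rho])$ implies the provability of $[\rho^\pm]$ in $\kf_0$. An extension of $\pa$ in a finite language with full induction proves uniform reflection for each of its finite subtheories \cite{KL}. Hence $\kf$ proves the translation of every rule of $\R_\infty^1$, and $\R_\infty^1\vdash S$ implies $\kf\vdash S^+$.

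For the converse, work in $\R_\infty^1$. A \emph{condition} is a pair of numbers $p=(a,b)$. Write $p:(\Gamma\Ra\Delta)$ for the sequent $\T a,\Gamma\Ra\Delta,\T b$. For $q=(a',b')$, let $q\leq p$ be the pair of sequents $\T a'\Ra\T a$ and $\T b\Ra\T b'$. Write classical formulas with $\to,\forall,\bot$, and define rules $p\Vdash\varphi$ as follows. For $\varphi$ equal to $s=t$, $\T t$, $\F t$ or $\bot$, the rule is, respectively,
\[
p:(\Ra s=t),\qquad p:(\Ra\T t),\qquad p:(\Ra\neg\T t),\qquad p:(\ \Ra\ ).
\]
For compound formulas, put
\[
p\Vdash\varphi\to\psi:=\Lambda q\,(q\leq p,\ q\Vdash\varphi\;/\;q\Vdash\psi),\qquad
p\Vdash\forall x\varphi:=\Lambda x\,(p\Vdash\varphi).
\]
Call $\varphi$ \emph{forced} if $\Lambda p\,(p\Vdash\varphi)$ is derivable. The relation $\leq$ is reflexive and transitive, and forcing persists from $p$ to $q\leq p$. The usual soundness proof for Kripke semantics therefore shows that the forced formulas are closed under minimal logic.

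Say that a sequent $S'$ \emph{represents} $\varphi$ if $p\Vdash\varphi$ and $p:S'$ are interderivable, for variable $p$. Suppose that $\Theta\Ra\Xi$ represents $\psi$. Then:
\begin{enumerate}
\item[(i)] If $\Ra A$ represents $\varphi$, then $A,\Theta\Ra\Xi$ represents $\varphi\to\psi$, and $\Ra\forall xA$ represents $\forall x\varphi$.
\item[(ii)] If $A\Ra$ represents $\varphi$, then $\Theta\Ra\Xi,A$ represents $\varphi\to\psi$, and $\exists xA\Ra$ represents $\forall x\varphi$.
\end{enumerate}
The claims about $\forall x\varphi$ follow from the quantifier rules. For the implications, the direction from the sequent to forcing is a cut. For the other direction, instantiate $q$ by $([\T a\wedge A],b)$ in (i) and by $(a,[\T b\vee A])$ in (ii), and use uniform disquotation.

By (i) and (ii), an atom and its double negation are represented by the same sequent. So double negation elimination for atoms is forced, and with it classical logic. Read $\varphi\vee\psi$ as $\neg\varphi\to\psi$, $\varphi\wedge\psi$ as $\neg(\varphi\to\neg\psi)$, and $\exists$ as $\neg\forall\neg$. Induction on negation normal forms, using (i), (ii) and the classicality of identity, shows that $\Ra A$ represents $A^+$. Hence every sequent $S'$ represents $(S')^+$.

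It follows that the identity axioms and the basic arithmetical axioms are forced. By Proposition \ref{one} and contraposition, so are the compositional axioms of $\kf$. The induction axiom for $\varphi$ is forced by Lemma \ref{basic}(c), applied to the rule $p\Vdash\varphi(x)$. Thus, if $\kf\vdash S^+$, then $p:S$ is derivable for every $p$. Taking $p=(\gn{0=0},\gn{0=1})$ gives $S$.
\end{proof}

\begin{corollary}
For finite $k$, the theorems of $\R_k^\alpha$ include all $A$ with $\kf\vdash\T\gn A$ if and only if $\alpha\geq\varepsilon_0$. They are exactly these sentences if and only if $\alpha=\varepsilon_0$.
\end{corollary}
\begin{proof}
The case $\alpha=\varepsilon_0$ is Proposition \ref{kf}. By Proposition \ref{exact}, $|\R_k^\alpha|$ is less than, equal to, or greater than $\varepsilon_0$ according as $\alpha$ is.
\end{proof}

\section{Conclusion}

One step of reflection on rules gives all the compositional laws of truth. After that, the new theorems produced by reflection are exactly those produced by more transfinite induction. How much induction is gained depends on the number of steps and on the order of the rules, and raising the order by one has the same effect as replacing $\alpha$ steps by $\omega^\alpha$ steps.

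The analysis also shows that $\kf$ is a natural place for the process to stop. Suppose that, starting from $\R(\tso)$, one may pass to $\R^\alpha(\tso)$ only when a system already accepted is closed under $\TI(\alpha)$. By Proposition \ref{exact}, the accessible stages are those below the least fixed point of $\alpha\mapsto\omega^{\omega^\alpha}$, which is $\varepsilon_0$. By Proposition \ref{kf}, the sequents accepted along the way are exactly those that $\kf$ proves to preserve truth.

Propositions \ref{red} and \ref{kf} concern arbitrary sequents. The agreement with $\pkf$ plus transfinite induction in Proposition \ref{exact} concerns theorems; for arbitrary sequents we have proved only that the reflection system contains the other.

\begin{thebibliography}{99}
\bibitem{Avi} J.~Avigad. Forcing in proof theory. \emph{Bull. Symb. Log.} 10, 2004.
\bibitem{Bek} L.~Beklemishev. Proof-theoretic analysis by iterated reflection. \emph{Arch. Math. Logic} 42, 2003.
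\bibitem{Can} A.~Cantini. Notes on formal theories of truth. \emph{Z. Math. Logik Grundlag. Math.} 35, 1989.
\bibitem{CS} L.~Castaldo and J.~Stern. KF, PKF, and Reinhardt's program. arXiv:2005.01054.
\bibitem{Fef62} S.~Feferman. Transfinite recursive progressions of axiomatic theories. \emph{J. Symb. Log.} 27, 1962.
\bibitem{Fef91} S.~Feferman. Reflecting on incompleteness. \emph{J. Symb. Log.} 56, 1991.
\bibitem{Field} H.~Field. The power of naive truth. \emph{Rev. Symb. Log.} 15, 2022.
\bibitem{FHN} M.~Fischer, L.~Horsten and C.~Nicolai. Hypatia's silence: truth, justification, and entitlement. \emph{No\^us} 55, 2021.
\bibitem{FND} M.~Fischer, C.~Nicolai and P.~Dopico. Nonclassical truth with classical strength. A proof-theoretic analysis of compositional truth over HYPE. arXiv:2007.07188.
\bibitem{FNH} M.~Fischer, C.~Nicolai and L.~Horsten. Iterated reflection over full disquotational truth. \emph{J. Logic Comput.} 27:2631--2651, 2017. References are to arXiv:1703.02301.
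\bibitem{Hal09} V.~Halbach. Reducing compositional to disquotational truth. \emph{Rev. Symb. Log.} 2, 2009.
\bibitem{HH} V.~Halbach and L.~Horsten. Axiomatizing Kripke's theory of truth. \emph{J. Symb. Log.} 71, 2006.
\bibitem{HL} L.~Horsten and G.~E. Leigh. Truth is simple. \emph{Mind} 126, 2017.
\bibitem{KL} G.~Kreisel and A.~L\'evy. Reflection principles and their use for establishing the complexity of axiomatic systems. \emph{Z. Math. Logik Grundlag. Math.} 14, 1968.
\bibitem{Kri} S.~Kripke. Outline of a theory of truth. \emph{J. Philos.} 72, 1975.
\bibitem{Nic} C.~Nicolai. Provably true sentences across axiomatizations of Kripke's theory of truth. \emph{Studia Logica} 106, 2018.
\bibitem{Sch} U.~Schmerl. A fine structure generated by reflection formulas over primitive recursive arithmetic. In \emph{Logic Colloquium '78}. North-Holland, 1979.
\bibitem{SH} P.~Schroeder-Heister. A natural extension of natural deduction. \emph{J. Symb. Log.} 49, 1984.
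\bibitem{TS} A.~S. Troelstra and H.~Schwichtenberg. \emph{Basic Proof Theory}. Second edition, Cambridge University Press, 2000.
\end{thebibliography}

\end{document}
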